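\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{font=\normalfont,label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\Syn}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\Gl}{\mathcal G}
\newcommand{\Tame}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\yo}{\mathsf y}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\W}{\mathsf W}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\funext}{\mathsf{funext}}
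\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\isprop}{\operatorname{\mathsf{isProp}}}
\newcommand{\iscontr}{\operatorname{\mathsf{isContr}}}
\newcommand{\isset}{\operatorname{\mathsf{isSet}}}
\newcommand{\emptyt}{\mathbf 0}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bool}{\mathbf 2}
\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma_{#1}\,}
\newcommand{\brck}[1]{\lVert #1\rVert}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\ct}{\mathbin{\raisebox{0.5ex}{$\centerdot$}}}

\begin{document}

\title{Definable Surjections Split in Martin-L\"of Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homotopy type theory, propositional truncation, weakly constant functions, quotients, higher inductive types, definability, gluing}

\begin{abstract}
Kraus, Escard\'o, Coquand and Altenkirch showed that the propositional truncation of a type can be defined in Martin-L\"of type theory if the type has a weakly constant endofunction. We prove that no other type has a definable truncation. This holds with or without function extensionality and univalence, in the presence of W-types and a hierarchy of universes. It also holds under arbitrary hypotheses, as long as the truncation eliminates into a universe that contains them.

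The reason is a general theorem: every provably surjective map has a definable section. It follows that an effective quotient is definable exactly if its relation has normal forms, and that every definable pointed connected type is contractible. With univalence, the set truncation of a type is definable only if the type is already a set. For the proof, we glue the syntax with univalent universes of truncated simplicial presheaves that are hereditarily covered by representables.
\end{abstract}

\maketitle

\section{Introduction}

Martin-L\"of type theory has no primitive way of saying that a type is inhabited without naming an inhabitant. For this purpose one adds the \emph{propositional truncation} $\brck X$, the least proposition implied by $X$. Quotients and the other \emph{higher inductive types} of homotopy type theory~\cite{HoTT} are added for similar reasons. It is a basic question how much of this is already present in the theory, especially once the universes are univalent.

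Sometimes nothing has to be added. A function is \emph{weakly constant} if any two of its values are equal. Kraus, Escard\'o, Coquand and Altenkirch proved that the fixed points of a weakly constant $f:X\to X$ form a proposition, and that this proposition is a truncation of $X$ \cite[Lemma 4.1, Corollary 4.4]{KECA}. They asked whether truncations are definable in general \cite[Section 9]{KECA}. A negative answer has been announced by Swan~\cite{Swan25}. Using Lifschitz realizability, he obtains models of extensional and of univalent type theory in which one particular type has no truncation in any universe. For quotients, Altenkirch, Anberr\'ee and Li~\cite{AAL} studied those that come from a normalization function, and gave examples of setoids that cannot be represented, assuming a continuity principle.

There is thus one known way of defining truncations and quotients, and there are examples for which no definition exists. We show that nothing lies in between:
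\begin{quote}
\emph{A type has a definable propositional truncation if and only if it has a definable weakly constant endofunction.}
\end{quote}
The type may depend on parameters and hypotheses. The proposed definition may use univalence, W-types and recursion into arbitrarily large universes, and it need not satisfy any judgmental computation rule.

Behind this is an admissible rule. If $X$ and the hypotheses in $\Gamma$ belong to the universe $\UU_n$, then
\begin{equation}\label{eq:rule}
 \Gamma\vdash \prd{P:\UU_n}\isprop P\to(X\to P)\to P
 \qquad\text{implies}\qquad \Gamma\vdash X,
\end{equation}
where $\Gamma\vdash X$ means that $X$ has a term in context $\Gamma$. More generally, a map has a definable section as soon as propositions about its codomain can be proved by checking them on its values (Theorem~\ref{thm:main}). The point constructors of truncations, quotients, pushouts and spheres have this property by their induction principles, so all these types are subject to the same restriction. Swan's undefinability statement for the intensional theories follows, and it stays true under every consistent assumption about smaller universes (Theorem~\ref{thm:nogo}).

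The idea of the proof is to apply the premise of~\eqref{eq:rule} to the proposition ``$X$ has a term''. This proposition lives in presheaves on the syntax, and we attach it to the unit type by \emph{gluing}~\cite{Shu15,Coq19,KHS}. Gluing with all presheaves does not work for open terms. The predicate on $\N$ would say that a term is a numeral, which is false for a variable. We need a smaller class of predicates, for which the induction principles \emph{of the syntax} are valid. The class must also be closed under dependent products and contain its own univalent universes. We show that the truncated simplicial presheaves whose iterated path spaces are all covered by syntactic types form such a class, and we call them \emph{tame}.

Tame types are a higher analogue of setoids, or of the objects of an exact completion~\cite{CR}. Dependent products and univalent universes in higher exact completions have recently been studied by Maruyama~\cite{Mar1,Mar2} for triposes and realizability. We prove the closure properties that we need directly. Our results are metatheorems, proved in ZFC with a sequence of inaccessible cardinals.

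\subsection*{Contents}
Section~\ref{sec:prelim} fixes the type theory, states the main theorem and describes the model in which we argue. Tame types are introduced in Section~\ref{sec:tame}, and Section~\ref{sec:ind} treats induction for tame families. We construct the glued model in Section~\ref{sec:glue} and use it twice in Section~\ref{sec:proof} to prove the main theorem. Section~\ref{sec:apps} contains the consequences for truncations, quotients and other higher inductive types, and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\emph{The Type Theory.}
Let $\TT$ be intensional Martin-L\"of type theory with cumulative universes $\UU_0:\UU_1:\cdots$ and the following type formers. It has $\Pi$, $\Sigma$ and $\unit$ with their $\beta$- and $\eta$-laws. It has $\emptyt$, $+$, $\N$, W-types and identity types $\Id(a,b)$, with elimination into all universes and the usual judgmental computation rules. For identity types we use based path induction. In addition, $\TT$ may contain any selection, possibly empty, of the axioms
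\begin{align*}
 \mathsf{FE}_i&:\prd{A:\UU_i}\prd{B:A\to\UU_i}\big(\prd{a:A}\iscontr B(a)\big)\to\iscontr\big(\prd{a:A}B(a)\big),\\
 \mathsf{UA}_i&:\prd{A:\UU_i}\iscontr\big(\sm{B:\UU_i}\sm{f:A\to B}\prd{b:B}\iscontr\fib_f(b)\big),
\end{align*}
where $\fib_f(b)\defeq\sm{a:A}\Id(f(a),b)$. These are standard forms of function extensionality and univalence.

A \emph{model} of $\TT$ is a category with families with this structure, as in~\cite{Coq19}. Its types form a chain $\Ty_0\subseteq\Ty_1\subseteq\cdots$ of presheaves, each closed under the type formers. The type $\UU_i$ has level $i+1$, and its terms correspond naturally and bijectively to the types of level $i$. The syntax $\Syn$, taken modulo judgmental equality, is the initial model.

\begin{defi}
An \emph{$n$-context} is a context in which the type of each variable either belongs to $\UU_n$, or is $\UU_n$, or has the form $A\to\UU_n$ with $A:\UU_n$.
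\end{defi}

Thus an $n$-context can introduce generic types and families in $\UU_n$, and can make any assumption that is expressed by a type in $\UU_n$. Larger universes may be used in the construction of these types. An $n$-context is an $m$-context for all $m\ge n$, and every context is an $n$-context for some $n$.

\begin{defi}
Let $A,B:\UU_n$. A map $f:A\to B$ is \emph{$\UU_n$-surjective} if
\begin{equation}\label{eq:surj}
 \prd{P:B\to\UU_n}\big(\prd{b:B}\isprop P(b)\big)\to\big(\prd{a:A}P(f(a))\big)\to\prd{b:B}P(b).
\end{equation}
\end{defi}

In a theory with truncations this is ordinary surjectivity. We can now state our main result.

\begin{thm}[Splitting Theorem]\label{thm:main}
Let $\Gamma$ be an $n$-context, and let $A,B:\UU_n$ and $f:A\to B$ be terms of $\TT$ in context $\Gamma$. If $\Gamma$ proves that $f$ is $\UU_n$-surjective, then
\[
 \Gamma\vdash\prd{b:B}\fib_f(b).
\]
In particular, taking $B$ to be $\unit$, the rule~\eqref{eq:rule} is admissible for every $X:\UU_n$.
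\end{thm}

\emph{The Ambient Model.}
Let $\EE$ be the category of simplicial presheaves on the category of contexts of $\Syn$, with the injective model structure. The cofibrations are the monomorphisms and the weak equivalences are objectwise. Every fibration is objectwise a Kan fibration.

By Shulman's theorem~\cite{Shu19}, $\EE$ models univalent type theory, with the fibrations as types. For sufficiently large inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, there are fibrant univalent universes $\VV_i$ that classify the fibrations with $\kappa_i$-small fibres. They satisfy \emph{realignment}: a classifying map given on a subobject of the base extends to the whole base. We may therefore arrange that $\VV_i$ is a subobject of $\VV_{i+1}$ and that the type formers commute with the inclusions \cite[Section 1.2]{GSS}. We allow arbitrary objects of $\EE$ as contexts. A type is contractible exactly if it is a trivial fibration.

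The model $\EE$ also has higher inductive types~\cite{LS}, of which we use truncations, set quotients and Eilenberg--MacLane spaces. Up to equivalence these are computed objectwise, and each $\VV_i$ is closed under them. We need them only up to equivalence.

Most of our arguments take place in the type theory of $\EE$. There we write $=$ for paths and $\equiv$ for strict equality, keeping $\Id$ for the identity types of $\TT$. The word \emph{merely} refers to the truncation of $\EE$.

\emph{The Syntax inside $\EE$.}
We regard presheaves of sets as discrete simplicial presheaves. This inclusion preserves limits and dependent products. So $\EE$ contains the representables $\yo\Gamma$, the presheaves $\Ty_i$ of syntactic types, and the family $\Tm(A)$ of terms of $A:\Ty_i$. Over $\yo\Gamma$, the total space of $\Tm(A)$ is $\yo(\Gamma.A)$. As in two-level type theory~\cite{ACKS}, the rules of $\TT$ become internal operations on these objects, and there are strict isomorphisms
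\begin{equation}\label{eq:hoas}
\begin{aligned}
 \Tm(\Pi_AB)&\cong\prd{a:\Tm(A)}\Tm(B(a)), &\qquad \Tm(\unit)&\cong\unit,\\
 \Tm(\Sigma_AB)&\cong\sm{a:\Tm(A)}\Tm(B(a)), & \Tm(\UU_i)&\cong\Ty_i
\end{aligned}
\end{equation}
for $A:\Ty_i$ and $B:\Tm(A)\to\Ty_i$. Note that $\Tm(\Id(a,b))$ is in general not the path space of $\Tm(A)$.

\begin{lem}\label{lem:ambient}
The following hold in $\EE$.
\begin{enumerate}
\item Maps between discrete presheaves are fibrations. Thus $\Ty_i$ and $\Tm(A)$ are types in $\VV_0$.
\item The image of a fibration is a fibration, and it is the propositional truncation.
\item If $\brck{\Tm(X)}$ holds over $\yo\Gamma$, then $\Gamma\vdash X$.
\item \emph{(Choice.)} For $A:\Ty_i$ and any family $Y$ over $\Tm(A)$, we have
\[
 \big(\prd{a:\Tm(A)}\brck{Y(a)}\big)\to\brck{\prd{a:\Tm(A)}Y(a)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
A weak equivalence is objectwise bijective on components, which gives (i). The image of a fibration is objectwise a union of components. Its inclusion is therefore a fibration for the same reason, and it is objectwise the $(-1)$-truncation. This gives (ii), and (iii) follows by evaluating at the identity of $\Gamma$.

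By (ii), both sides of (iv) are unions of components of the context. It suffices to compare their vertices, so we may assume that the context is a representable $\yo\Delta$. The premise then says that $Y\to\yo(\Delta.A)$ is objectwise surjective. A vertex above the identity of $\Delta.A$ gives a section, by the Yoneda lemma.
\end{proof}

By (ii), every proposition is equivalent to a subobject of its context. We always form subtypes in this strict way.

\emph{Uniform Choices.}
The operations of a model must commute with substitution and with the inclusions of levels. We ensure this as follows. The possible inputs of level $i$ to a construction form an object $\Theta_i$ of $\EE$, built from the universes, in which side conditions cut out subobjects. We have $\Theta_0\subseteq\Theta_1\subseteq\cdots$. We perform the construction once over each $\Theta_i$, extending the choices made over $\Theta_{i-1}$, and obtain all other instances by substitution. An element of a contractible type can always be extended in this way, since trivial fibrations lift against monomorphisms. So can a code for a small fibration, by realignment. We say that such choices are made \emph{uniformly}.

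\section{Tame Types}\label{sec:tame}

In this section and the next, we work in $\EE$ in an arbitrary context. The indices $i,k,l$ are external integers.

\begin{defi}
A type $X$ is \emph{$i$-covered} if there merely exist $A:\Ty_i$ and a surjection $\Tm(A)\to X$. We define subtypes $\Tame_i^k\subseteq\VV_i$ for $k\ge-2$:
\begin{itemize}
\item $\Tame_i^{-2}$ consists of the contractible types;
\item $\Tame_i^{k+1}$ consists of the $i$-covered types whose path spaces all lie in $\Tame_i^k$.
\end{itemize}
A type or a family is \emph{tame} if it takes values in one of the $\Tame_i^k$.
\end{defi}

For example, $\brck{\Tm(A)}$ lies in $\Tame_i^{-1}$ for $A:\Ty_i$. We do not claim that $\Tm(A)$ itself is tame. Induction on $k$ shows that $\Tame_i^k$ grows with both indices, is closed under path spaces, and consists of $k$-types. It also shows that
\begin{equation}\label{eq:lower}
 \text{every $k$-type in $\Tame_i^l$ lies in $\Tame_i^k$.}
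\end{equation}

\begin{lem}\label{lem:covered}
The $i$-covered types are closed under surjective images, under dependent sums, and under products indexed by $\Tm(A)$ for $A:\Ty_i$.
\end{lem}
\begin{proof}
The first claim is clear. For sums, let $p:\Tm(A)\to X$ be surjective and let every $Y(x)$ be $i$-covered. By choice there merely exist $B:\Tm(A)\to\Ty_i$ and surjections $\Tm(B(a))\to Y(p(a))$. By~\eqref{eq:hoas} they give a surjection from $\Tm(\Sigma_AB)$ to $\sm{x:X}Y(x)$.

For products, choose surjections $\Tm(B(a))\to Y(a)$ in the same way. The induced map from $\Tm(\Pi_AB)$ to $\prd{a:\Tm(A)}Y(a)$ is surjective by a second use of choice.
\end{proof}

\begin{lem}\label{lem:closure}
Tame types have the following closure properties.
\begin{enumerate}
\item $\Tame_i^k$ is closed under dependent sums, and under products indexed by $\Tm(A)$ for $A:\Ty_i$.
\item If $X$ lies in $\Tame_i^l$, then $\brck X_k$ lies in $\Tame_i^k$.
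\item If $X$ lies in $\Tame_i^l$ and $Y:X\to\Tame_i^k$, then $\prd{x:X}Y(x)$ lies in $\Tame_i^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Each part is proved by induction on $k$, the case $k=-2$ being trivial. For (i), use Lemma~\ref{lem:covered} and the fact that path spaces of sums and products are sums and products of path spaces. For (ii), the map $X\to\brck X_k$ is surjective, and each path space of $\brck X_k$ is merely equivalent to some $\brck{x=y}_{k-1}$.

We prove (iii) for all $l$ and $X$ simultaneously. The path spaces of the product are products of path spaces, so they lie in $\Tame_i^{k-1}$ by induction. It remains to show that the product is $i$-covered. Take a surjection $p:\Tm(A)\to X$ and consider the restriction map
\[
 \rho:\big(\prd{x:X}Y(x)\big)\to\prd{a:\Tm(A)}Y(p(a)).
\]
Its codomain is $i$-covered, so by Lemma~\ref{lem:covered} it is enough to cover its fibres. The codomain is equivalent to $\prd{x:X}(\fib_p(x)\to Y(x))$. Under this equivalence, $\rho$ is the product of the maps $\delta_x:Y(x)\to(\fib_p(x)\to Y(x))$ that form constant functions. The fibre of $\rho$ over $g$ is thus $\prd{x:X}Z(x)$, where
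\[
 Z(x)\defeq\sm{y:Y(x)}\prd{a:\Tm(A)}\prd{q:p(a)=x}\big(y=g_x(a,q)\big)
\]
is the fibre of $\delta_x$ over $g_x$.

The innermost product lies in $\Tame_i^{k-1}$ by induction, so $Z(x)$ lies in $\Tame_i^k$ by (i). As $\fib_p(x)$ is merely inhabited and $Y(x)$ is a $k$-type, the map $\delta_x$ is $(k-1)$-truncated \cite[Lemma 8.6.1]{HoTT}. Hence $Z(x)$ lies in $\Tame_i^{k-1}$ by~\eqref{eq:lower}. The induction hypothesis now shows that $\prd{x:X}Z(x)$ lies in $\Tame_i^{k-1}$, and in particular it is $i$-covered.
\end{proof}

For $X$ and $Y$ in $\Tame_i^k$, it follows that $X\simeq Y$ and $\iscontr X$ lie in $\Tame_i^k$. The next lemma is what allows us to model univalence.

\begin{lem}[Universe Lemma]\label{lem:universe}
The type $\Tame_i^k$ lies in $\Tame_{i+1}^{k+1}$.
\end{lem}

The proof uses the classification of Eilenberg--MacLane spaces \cite[Section 5]{BDR}. For $k\ge1$, the operations $\Omega^k$ and $K(-,k)$ form an equivalence between pointed $(k-1)$-connected $k$-types and groups, where the groups are abelian if $k\ge2$.

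\begin{proof}
By univalence, the path spaces of $\Tame_i^k$ and of its subtypes are types of equivalences, so they lie in $\Tame_i^k$. We show by induction on $k$ that $\Tame_i^k$ is $(i+1)$-covered. For $k=-2$ it is contractible. For $k=-1$, the map $A\mapsto\brck{\Tm(A)}$ is a surjection from $\Ty_i\cong\Tm(\UU_i)$.

For $k=0$, consider the type of pairs of some $A:\Ty_i$ and an equivalence relation on $\Tm(A)$ with values in $\Tame_i^{-1}$. It is $(i+1)$-covered by the previous case and Lemmas~\ref{lem:covered} and~\ref{lem:closure}. Quotients in $\EE$ are effective, so the quotient of such a pair lies in $\Tame_i^0$. Every element of $\Tame_i^0$ merely arises in this way, from the kernel of a covering map.

Let $k\ge1$, and let $\mathcal C\subseteq\Tame_i^k$ consist of the $(k-1)$-connected types. The type of groups with carrier in $\Tame_i^0$, abelian if $k\ge2$, is $(i+1)$-covered by the case $k=0$ and the same two lemmas. For such a group $G$, the type $K(G,k)$ lies in $\mathcal C$. Indeed, it is covered by $\unit$, and its path spaces are merely equivalent to $K(G,k-1)$, so we can argue inductively from $K(G,0)=G$. Conversely, any $X:\mathcal C$ merely has a point, and then $X\simeq K(\Omega^kX,k)$ with $\Omega^kX$ in $\Tame_i^0$. Hence $\mathcal C$ is $(i+1)$-covered, and so it lies in $\Tame_{i+1}^{k+1}$.

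By the induction hypothesis and Lemma~\ref{lem:closure}, the type
\[
 \sm{Y:\Tame_i^{k-1}}(Y\to\mathcal C)
\]
is now $(i+1)$-covered. Forming the dependent sum maps it to $\Tame_i^k$. This map is surjective: for $X:\Tame_i^k$, Lemma~\ref{lem:closure} shows that $\brck X_{k-1}$ lies in $\Tame_i^{k-1}$ and that the fibres of $X\to\brck X_{k-1}$ lie in $\mathcal C$.
\end{proof}

\section{Induction for Tame Families}\label{sec:ind}

The type $\Tm(\N)$ is not the type of natural numbers of $\EE$, but we will see that tame families cannot tell the difference. The following definition lets us treat all inductive types of $\TT$ together.

\begin{defi}
A \emph{signature} on a type $J$ is a finite list of \emph{constructors}. Each consists of a type $C$ of \emph{arguments}, a family $R$ of \emph{positions} over $C$, and maps
\[
 c:C\to J,\qquad r:\prd{u:C}R(u)\to J.
\]
We write all formulas for a single constructor. An \emph{algebra} is a family $P$ over $J$ with a map
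\[
 \alpha:\prd{u:C}\big(\prd{b:R(u)}P(r_u(b))\big)\to P(c(u)).
\]
A \emph{section} of it is an $s:\prd{j:J}P(j)$ together with paths $\beta_u:s(c(u))=\alpha_u(s\circ r_u)$. A \emph{strict section} is an $s$ for which these equations hold strictly. The signature is \emph{inductive} if, after any change of context, every algebra with tame $P$ has a contractible type of sections.
\end{defi}

\begin{lem}\label{lem:mere}
A signature is inductive as soon as, after any change of context, every tame algebra merely has a section.
\end{lem}
\begin{proof}
We use a standard description of paths between sections (compare~\cite{AGS}). By function extensionality, a path from $(s,\beta)$ to $(s',\beta')$ amounts to a section of the algebra on the family $j\mapsto(s(j)=s'(j))$ whose structure map is
\[
 (u,g)\mapsto\beta_u\ct\ap_{\alpha_u}(\funext\,g)\ct(\beta'_u)^{-1}.
\]
Suppose that $P$ takes values in $\Tame_i^k$, and argue by induction on $k$. For $k=-2$, the type of sections is contractible. Otherwise its path spaces are contractible by induction, and it is merely inhabited by assumption.
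\end{proof}

To construct predicates on inductive types, we need one more notion. A \emph{refinement} of a signature consists of families $C'(u)$ for $u:C$, and $R'(u,u',b)$ for $u':C'(u)$ and $b:R(u)$. Given a family $J'$ over $J$, put
\[
 \Phi_u(J')\defeq\sm{u':C'(u)}\prd{b:R(u)}R'(u,u',b)\to J'(r_u(b)).
\]
Any maps $c'_u:\Phi_u(J')\to J'(c(u))$ determine a \emph{total signature} on $\sm{j:J}J'(j)$. Its arguments are the triples $(u,u',g)$ with $(u',g):\Phi_u(J')$, and its constructor sends such a triple to $(c(u),c'_u(u',g))$. Its positions are the pairs $(b,b')$, and the element at this position is $(r_u(b),g(b,b'))$. An algebra is the special case in which $C'$ and $R'$ are $\unit$, so an algebra also has a total signature.

\begin{lem}\label{lem:lift}
Take an inductive signature on $J$ and a refinement with values in $\Tame_i^k$. Assume that $\Tame_i^k$ is closed under products indexed by the types $R(u)$.
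\begin{enumerate}
\item The type of pairs $(J',c')$, with $J':J\to\Tame_i^k$ and all $c'_u$ equivalences, is contractible.
\item The total signature of such a pair is inductive.
\item If all $C'(u)$ are contractible, then so are all $J'(j)$.
\end{enumerate}
\end{lem}
\begin{proof}
The constant family with value $\Tame_i^k$ is tame by the Universe Lemma. It is an algebra, with the structure map that sends $u$ and $Z:R(u)\to\Tame_i^k$ to
\[
 \sm{u':C'(u)}\prd{b:R(u)}R'(u,u',b)\to Z(b).
\]
By univalence, its sections are the pairs in (i).

For (ii), let $(P,\alpha)$ be a tame algebra for the total signature. The family $Q(j)\defeq\prd{j':J'(j)}P(j,j')$ is tame. Since $c'_u$ is an equivalence, $Q$ has an algebra structure $\bar\alpha$ with
\[
 \bar\alpha_u(h)\big(c'_u(u',g)\big)=\alpha_{(u,u',g)}\big(\lambda(b,b').\,h(b)(g(b,b'))\big).
\]
Uncurrying a section of $Q$ gives a section of $P$, and Lemma~\ref{lem:mere} applies.

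For (iii), the equivalences $c'_u$ make the tame family $j\mapsto\iscontr J'(j)$ an algebra.
\end{proof}

So far, the computation rules hold only up to paths. We make them strict by adjoining a contractible type, which is a W-type with reductions in the sense of Swan~\cite{Swan18}.

\begin{lem}\label{lem:strict}
For every inductive signature with components in $\VV_i$, there is an algebra $L:J\to\VV_i$ with contractible values such that every tame algebra for the total signature of $L$ has a strict section. Both $L$ and the strict sections can be chosen uniformly.
\end{lem}
\begin{proof}
We use that $\EE$ is a presheaf topos, and work in the slice over $J$. For an object $X$ of this slice, not necessarily fibrant, let $X^+$ be its partial map classifier. An element of $X^+(j)$ is a strict truth value $\varphi$ together with a map $\varphi\to X(j)$. An \emph{extension structure} on $X$ is a retraction of the monomorphism $X\to X^+$. One exists exactly if $X\to J$ lifts against all monomorphisms, that is, if it is a trivial fibration. Since a retraction is itself found by lifting against a monomorphism, extension structures on contractible types can be chosen uniformly.

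Let $H$ be the polynomial functor that sends $X$ to $\sm{u:C}\prd{b:R(u)}X(r_u(b))$, placed over $J$ by $c$ and summed over the constructors. An object with both an algebra structure and an extension structure is an algebra for the pointed endofunctor $X\mapsto X^++H(X)$. This functor is accessible, so it has an initial algebra $L$, given by a transfinite sequence of colimits~\cite{Kelly}.

Change of context preserves the functor and all colimits, so it preserves $L$. In a representable context, the functor preserves $\kappa_i$-small objects and is $\lambda$-accessible for some $\lambda<\kappa_i$. Hence $L$ has $\kappa_i$-small fibres. It is a trivial fibration by its extension structure, and we choose its code in $\VV_i$ uniformly.

As $L$ has contractible values, its total signature is equivalent to the given one, and so it is inductive. Let $(P,\alpha)$ be a tame algebra for it, and choose a section $(s,\beta)$ uniformly. For $x:\sm{j:J}L(j)$, the type $Q(x)\defeq\sm{p:P(x)}(p=s(x))$ is contractible. The family $Q$ is an algebra, with structure map
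\[
 (u,g)\mapsto\big(\alpha_u(\fst\circ g),\ \ap_{\alpha_u}(\funext(\snd\circ g))\ct\beta_u^{-1}\big).
\]
Choose an extension structure on $Q$ uniformly. The family $j\mapsto\sm{l:L(j)}Q(j,l)$ is then an algebra over $J$. It also has an extension structure: we first extend the $L$-component, and then extend the $Q$-component over the result. The projection to $L$ strictly preserves both structures. By initiality, it has a unique right inverse that preserves both. The $P$-component of this map is a strict section. Its uniqueness makes it compatible with substitution and with levels.
\end{proof}

\section{Gluing with Tame Predicates}\label{sec:glue}

We will glue twice, so we describe the construction for an arbitrary model $\MM$ of $\TT$. As in~\cite{KHS}, we start from a \emph{pseudomorphism} $F:\MM\to\EE$. This is a functor on contexts, together with natural assignments of a family $FA:F\Gamma\to\VV_i$ to each type $A$ of level $i$, compatibly with levels, and of a section $Fa$ to each term $a$. It is required to preserve the empty context and context extension up to the canonical isomorphisms. We usually suppress the variable ranging over $F\Gamma$.

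Applying $F$ to the generic instance of a term former gives an operation in $\EE$ which satisfies the same equations. For example, $f:F(\Pi_AB)$ and $a:FA$ give $f\cdot a:FB(a)$. In the same way, $F(\Sigma_AB)\cong\sm{a:FA}FB(a)$ and $F\unit\cong\unit$. An element $X:F\UU_i$ determines a type $F\El(X)$, where $\El$ is the generic type over $\UU_i$. We also obtain the following \emph{standard signatures}.
\begin{itemize}
\item On $F\emptyt$ there are no constructors.
\item On $F(A+B)$ there are two, with arguments $FA$ and $FB$ and without positions.
\item On $F\N$ there is zero, with arguments $\unit$ and without positions. There is also the successor, with arguments $F\N$ and one position, at which the argument itself stands.
\item On $F(\W_AB)$ there is $\mathsf{sup}$. Its arguments are the pairs of $a:FA$ and $f:F(B\to\W_AB)(a)$, its positions are the $b:FB(a)$, and $r_{(a,f)}(b)\defeq f\cdot b$.
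\item On $\sm{b:FA}F\Id(a,b)$, for $a:FA$, there is the point $(a,\refl)$, with arguments $\unit$ and without positions.
\end{itemize}

\begin{defi}
A pseudomorphism $F$ is a \emph{representation} if
\begin{enumerate}[label=(R\arabic*)]
\item for $A$ of level $i$, every $\Tame_j^k$ with $j\ge i$ is closed under products indexed by $FA$;
\item all standard signatures are inductive.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:yoneda}
The assignments $\Gamma\mapsto\yo\Gamma$ and $A\mapsto\Tm(A)$ form a representation $\yo$ of $\Syn$.
\end{lem}
\begin{proof}
(R1) is Lemma~\ref{lem:closure}(i). For (R2), let $(P,\alpha)$ be a tame algebra for a standard signature on $J$. By Lemma~\ref{lem:mere}, we only need the mere existence of a section. The type $J$ has the form $\Tm(I)$. By choice, we may therefore take a family $Q:J\to\Ty_i$, for some $i$, and surjections $p_j:\Tm(Q(j))\to P(j)$.

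By~\eqref{eq:hoas}, the type of pairs of $u:C$ and $g:\prd{b:R(u)}\Tm(Q(r_u(b)))$ is again the type of terms of a syntactic type. A second use of choice gives elements $\tilde\alpha_u(g):\Tm(Q(c(u)))$ with paths
\[
 p(\tilde\alpha_u(g))=\alpha_u(p\circ g).
\]
Now $Q$ and $\tilde\alpha$ are precisely the inputs of the elimination rule of $\TT$. That rule gives $\tilde s:\prd{j:J}\Tm(Q(j))$ with $\tilde s(c(u))\equiv\tilde\alpha_u(\tilde s\circ r_u)$. Hence $p\circ\tilde s$ is a section of $P$.
\end{proof}

Fix $n\ge0$. Our predicates will take values in the universes
\[
 \KK_i^n\defeq\begin{cases}\Tame_i^{-2}&\text{if }i<n,\\ \Tame_i^{i+1}&\text{if }i\ge n.\end{cases}
\]
The type $\KK_i^n$ is both a subobject and an element of $\KK_{i+1}^n$. For $i<n$ it is an element because it is contractible, and for $i\ge n$ this is the Universe Lemma.

Given a representation $F$ of $\MM$, we define a category with families $\Gl_n(\MM,F)$ as follows.
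\begin{itemize}
\item A context is a context $\Gamma$ of $\MM$ together with a map $\Gamma'\to F\Gamma$ in $\EE$. A substitution is one of $\MM$ together with a map above its image under $F$.
\item A type of level $i$ is a type $A$ of level $i$ in $\MM$ together with a \emph{predicate} $A':FA\to\KK_i^n$ in context $\Gamma'$.
\item A term is a term $a$ of $A$ together with an element $a':A'(Fa)$ in context $\Gamma'$.
\item The extended context consists of $\Gamma.A$ and the extension of $\Gamma'$ by $a:FA$ and $a':A'(a)$.
\end{itemize}
We call a predicate \emph{trivial} if all its values are contractible. This is a proposition in context $\Gamma'$.

\begin{thm}\label{thm:glue}
Let $F$ be a representation of a model $\MM$ of $\TT$.
\begin{enumerate}
\item $\Gl_n(\MM,F)$ is a model of $\TT$, and its projection to $\MM$ is a morphism of models.
\item The assignments $(\Gamma,\Gamma')\mapsto\Gamma'$ and $(A,A')\mapsto\sm{a:FA}A'(a)$ form a representation of it.
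\item Every type former other than a universe produces a trivial predicate, at each point of $\Gamma'$ at which the predicates of its type arguments are trivial.
\end{enumerate}
\end{thm}

We first treat the type formers, proving (ii) and (iii) along the way, and then turn to the axioms.

\subsection{The Type Formers}
For $\unit$, $\Sigma$, $\Pi$ and the universes we use the usual formulas:
\begin{align*}
 \unit'(x)&\defeq\unit,&
 (\Sigma_AB)'(a,b)&\defeq\sm{a':A'(a)}B'(a,a',b),\\
 \UU_i'(X)&\defeq F\El(X)\to\KK_i^n,&
 (\Pi_AB)'(f)&\defeq\prd{a:FA}\prd{a':A'(a)}B'(a,a',f\cdot a).
\end{align*}
These lie in the required universes by (R1) and Lemma~\ref{lem:closure}. Pairing, projections, abstraction and application are given on predicates by the same operations of $\EE$, so the $\beta$- and $\eta$-laws hold. Terms of $(\UU_i,\UU_i')$ correspond to glued types of level $i$ by definition.

\emph{Inductive Types.}
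Let $I$ be one of $\emptyt$, $A+B$, $\N$ and $\W_AB$, formed at level $i$. We refine the standard signature on $FI$ as follows. For the two constructors of $A+B$, let $C'$ be $A'$ and $B'$, respectively. For $\N$, let $C'$ and $R'$ be $\unit$. For $\W_AB$, let $C'(a,f)\defeq A'(a)$ and $R'((a,f),a',b)\defeq B'(a,a',b)$.

By (R1) and (R2), Lemma~\ref{lem:lift} lets us choose $J':FI\to\KK_i^n$ and $c'$ uniformly. Apply Lemma~\ref{lem:strict} to their total signature, and put
\[
 I'(x)\defeq\sm{x':J'(x)}L(x,x').
\]
The map $c'$ and the algebra structure of $L$ together give maps $\Phi_u(I')\to I'(c(u))$. These are the second components of the glued constructors. After regrouping pairs, their total signature is that of $L$. So it is inductive, and its tame algebras have uniformly chosen strict sections. If the predicates of the type arguments are trivial, then so is $I'$, by Lemma~\ref{lem:lift}(iii).

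\emph{Identity Types.}
Let $a:FA$ and $a':A'(a)$. On the standard signature on $J\defeq\sm{b:FA}F\Id(a,b)$, the family $(b,p)\mapsto A'(b)$ with the point $a'$ is a tame algebra. A uniformly chosen section gives elements $p_*a':A'(b)$ and a path $\beta:\refl_*a'=a'$. The type
\[
 \sm{(b,p):J}\sm{b':A'(b)}(p_*a'=b')
\]
has the point $((a,\refl),a',\beta)$, and its projection to $J$ is a pointed equivalence. So this pointed type is an inductive signature too. With $L$ from Lemma~\ref{lem:strict}, put
\[
 \Id'(a',b',p)\defeq\sm{q:p_*a'=b'}L((b,p),b',q).
\]
Reflexivity is given by $\beta$ and the point of $L$. Again the total signature is inductive and has strict sections. We record that
\begin{equation}\label{eq:id}
 \Id'(a',b',p)\simeq(p_*a'=b'),\qquad \Id'(a',b',\refl)\simeq(a'=b').
\end{equation}
In particular, $\Id'$ takes values in $\KK_i^n$, and it is trivial if $A'$ is.

\emph{Eliminators.}
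Suppose that we are given a glued motive $(P,P')$ and glued step terms $(m,m')$ for one of these types. Let $e$ be the term that the eliminator of $\MM$ produces from $P$ and $m$. The family $(x,x')\mapsto P'(x,x',Fe(x))$ is tame, and $m'$ makes it an algebra for the total signature.

We spell this out for W-types, the other cases being simpler. The computation rule of $\MM$ gives $Fe(\mathsf{sup}(a,f))\equiv Fm(a,f,h)$, where $h$ is the image under $F$ of $\lambda b.\,e(f(b))$. We have $h\cdot b\equiv Fe(f\cdot b)$. So the predicate on $h$ is the type of induction hypotheses of the algebra, and $m'$ at $(a,f,h)$ is the structure map.

A strict section of this algebra is exactly a second component $e'$ for which the computation rule holds judgmentally. All choices were uniform, so all operations commute with substitution and with the inclusions of levels.

This also proves (ii). Condition (R1) follows from (R1) for $F$ and Lemma~\ref{lem:closure}(iii). Up to regrouping pairs, the standard signatures of the new pseudomorphism are the total signatures above, which gives (R2).

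\subsection{Function Extensionality and Univalence}
We need to know the predicates of two derived types.

\begin{lem}\label{lem:hlevel}
Let $(A,A')$ be a glued type.
\begin{enumerate}
\item For $h:F(\isprop A)$, the type $(\isprop A)'(h)$ is inhabited if and only if every $A'(a)$ is a proposition.
\item For $z:F(\iscontr A)$ and any $a:FA$, we have $(\iscontr A)'(z)\simeq\iscontr A'(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:id}, the type in (i) says that $(h\cdot a\cdot b)_*a'=b'$ for all $a,a',b,b'$. This holds if all values of $A'$ are propositions. For the converse, take $b$ to be $a$.

For (ii), write $z$ as $(a_0,h)$. Induction for the tame family $(b,p)\mapsto(A'(a_0)\simeq A'(b))$, applied to $h\cdot b$, shows that all values of $A'$ are equivalent. By~\eqref{eq:id},
\[
 (\iscontr A)'(z)\simeq\sm{a':A'(a_0)}\prd{b:FA}\prd{b':A'(b)}\big((h\cdot b)_*a'=b'\big).
\]
If this type is inhabited, then every $A'(b)$ is contractible. If $A'(a)$ is contractible, then every $A'(b)$ is, and so is the displayed type. Hence the displayed type is a proposition equivalent to $\iscontr A'(a)$.
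\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:glue}]
For each axiom of $\TT$, we take its interpretation in $\MM$ as the first component. We have to inhabit its predicate.

For $\mathsf{FE}_i$, we are given glued data $(A,A')$ and $(B,B')$, and a glued proof that each $B(a)$ is contractible. By Lemma~\ref{lem:hlevel}(ii), the predicate $B'$ is trivial. Then $(\Pi_AB)'$ is trivial, and the same lemma gives the required element.

For $\mathsf{UA}_i$, we are given $A:F\UU_i$ and $A':F\El(A)\to\KK_i^n$. Let $E$ be the type that the axiom asserts to be contractible. By Lemma~\ref{lem:hlevel}(ii), it is enough to show that $E'$ is contractible at one element. We take $(A,\mathsf{id},z)$, where $z$ comes from the usual proof that the identity has contractible fibres. The value of $E'$ at this element is
\begin{equation}\label{eq:ua}
 \sm{B':F\El(A)\to\KK_i^n}\ \sm{f':\Pi_a(A'(a)\to B'(a))}\ \prd{b}\prd{b':B'(b)}(\iscontr\fib_f(b))'(z\cdot b).
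\end{equation}
Apply Lemma~\ref{lem:hlevel}(ii) to the last type, at the element $(b,\refl)$ of the fibre. By~\eqref{eq:id}, it becomes
\[
 \iscontr\big(\sm{a':A'(b)}f'(b,a')=b'\big).
\]
So~\eqref{eq:ua} is equivalent to $\prd{a}\sm{Y:\KK_i^n}(A'(a)\simeq Y)$. This is contractible because $\KK_i^n$ is univalent.
\end{proof}

\section{Sections from Surjectivity}\label{sec:proof}

Let $\MM_1\defeq\Gl_n(\Syn,\yo)$. Since $\Syn$ is initial, the projection $\MM_1\to\Syn$ has a unique section that is a morphism of models. It assigns an object $\Gamma'\to\yo\Gamma$ to every context, a predicate $A'$ to every type, and an element $t'$ of the predicate to every term $t$. To use $t'$ for an open term, we need to know that the variables satisfy their predicates.

\begin{lem}\label{lem:context}
For every $n$-context $\Gamma$, the map $\Gamma'\to\yo\Gamma$ has a section.
\end{lem}

Types of level less than $n$ have trivial predicates by construction. At level $n$ this is not so, as $\KK_n^n$ has to contain the proposition $\brck{\Tm(X)}$. We use a second gluing to show that the \emph{definable} types of level $n$ are nevertheless trivial.

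\begin{proof}
Let $F_1$ be the representation of $\MM_1$ from Theorem~\ref{thm:glue}(ii), and consider $\Gl_{n+1}(\MM_1,F_1)$. Its contexts are triples $(\Gamma,\Gamma',\Gamma'')$ and its types are triples $(A,A',A'')$. The predicate $A''$ is trivial at all levels up to and including $n$. We obtain a model $\MM_2$ by making two changes.

First, a type of level $n$ is additionally required to have $A'$ trivial at every point of $\Gamma''$. Types of lower levels satisfy this automatically, and higher levels are not restricted.

Second, an element of $F_1\UU_n$ is a pair $(X,X')$ with $X':\Tm(X)\to\KK_n^n$. Let $\Triv(X,X')$ be the proposition that $X'$ is trivial, taken as a subobject. We replace the second predicate of $\UU_n$ by
\[
 \UU_n''(X,X')\defeq\Triv(X,X')\times\big(F_1\El(X,X')\to\KK_n^{n+1}\big).
\]
By Lemma~\ref{lem:closure} and~\eqref{eq:lower}, $\Triv$ takes values in $\Tame_n^{-1}$. So we have defined a type of level $n+1$, and its terms are exactly the restricted types of level $n$.

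The restricted types are closed under the type formers by Theorem~\ref{thm:glue}(iii). For a type $B$ that depends on $A$, the restriction only says that $B'(a,a',-)$ is trivial in the presence of some $a'':A''(a,a')$. This is enough, since $A''(a,a')$ is contractible. The universes $\UU_i$ with $i<n$ also satisfy the restriction, since $\KK_i^n$ is contractible.

Among the axioms, only $\mathsf{FE}_n$ and $\mathsf{UA}_n$ mention $\UU_n$. The verification of $\mathsf{FE}_n$ merely gains hypotheses. For $\mathsf{UA}_n$, the type~\eqref{eq:ua} gains the factor $\Triv(A)$, which is a proposition that holds by hypothesis. Thus $\MM_2$ is a model of $\TT$, and its projection to $\MM_1$ is a morphism. By initiality, the interpretation of the syntax in $\MM_2$ lies above the one in $\MM_1$.

We now construct a section of $\Gamma''\to\yo\Gamma$ by induction on the $n$-context $\Gamma$. Suppose that we have one for $\Gamma$, and add a variable. If its type $A$ belongs to $\UU_n$, then both $A'$ and $A''$ are trivial along the given section, so the section extends. If its type is $\UU_n$, we give the variable the constant predicate $\unit$. Then $\Triv$ holds, and we take $\unit$ as the second predicate too. For a variable of type $A\to\UU_n$ we do the same at every argument. Composing with $\Gamma''\to\Gamma'$ proves the lemma.
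\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be a term of the type~\eqref{eq:surj}. The context $\Delta\defeq(\Gamma,b_0:B)$ is an $n$-context. By Lemma~\ref{lem:context} we can pull back the interpretation in $\MM_1$ to $\yo\Delta$. There we have the element $t'$ and some $b_0':B'(b_0)$.

We apply $t'$ to the following three glued arguments.
\begin{itemize}
\item The family is $P\defeq\lambda b.\,\unit$, with the predicate
\[
 P'(b,b')(x)\defeq\brck{\Tm(\fib_f(b))}.
\]
As $\fib_f(b)$ has level $n$, this lies in $\Tame_n^{-1}\subseteq\KK_n^n$.
\item The second argument is the usual proof that $\unit$ is a proposition. Its predicate is inhabited by Lemma~\ref{lem:hlevel}(i).
\item The third argument is $\lambda a.\,{\star}$. Its predicate asks for an element of $\brck{\Tm(\fib_f(f\cdot a))}$ for all $a$ and $a'$, and we take $|(a,\refl)|$.
\end{itemize}
Evaluating the result at $(b_0,b_0')$ shows that $\brck{\Tm(\fib_f(b_0))}$ holds over $\yo\Delta$. By Lemma~\ref{lem:ambient}(iii), we have $\Delta\vdash\fib_f(b_0)$.
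\end{proof}

The condition on $\Gamma$ cannot be dropped, and the rule~\eqref{eq:rule} cannot be turned into an internal implication. Otherwise we could take a variable $X:\UU_n$ and assume the premise of~\eqref{eq:rule}. In the simplicial set model, we would then get a map $\brck X\to X$ for every $X:\UU_n$. By \cite[Theorem 3.10]{KECA}, all these types would be sets, which they are not.

\section{Definable Truncations and Quotients}\label{sec:apps}

In this section, $\Gamma$ is an $n$-context. All types and terms are those of the object theory, and \emph{definable} means given by terms in context $\Gamma$.

\subsection{Propositional Truncations}
A \emph{truncation of $X$ in $\UU_m$} is a proposition $T:\UU_m$ with a map $X\to T$ and a term of type
\[
 \prd{P:\UU_m}\isprop P\to(X\to P)\to T\to P.
\]
This is the weak notion of \cite[Definition 3.6]{KECA}, for a single type.

\begin{thm}\label{thm:trunc}
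For $X:\UU_n$, the following are equivalent:
\begin{enumerate}
\item $X$ has a definable truncation in $\UU_m$ for some $m\ge n$;
\item $X$ has a definable truncation in $\UU_m$ for all $m\ge n$;
\item $\Gamma\vdash\sm{f:X\to X}\prd{x,y:X}\Id(f(x),f(y))$.
\end{enumerate}
\end{thm}
\begin{proof}
Given (iii), the type $\sm{x:X}\Id(x,f(x))$ is a proposition that is logically equivalent to $X$ \cite[Corollary 4.4]{KECA}. This gives (ii), and (ii) implies (i).

Let $T$ be as in (i). Then $(\Gamma,z:T)$ is an $m$-context in which the premise of~\eqref{eq:rule} holds for $\UU_m$. The Splitting Theorem gives $\Gamma\vdash T\to X$. The composite $X\to T\to X$ is weakly constant, since $T$ is a proposition.
\end{proof}

Truncations are usually required to eliminate into every universe. For that notion, the equivalence with (iii) holds for all types in all contexts, because $n$ can be taken as large as we like.

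\subsection{Other Higher Inductive Types}
Let $A:\UU_n$ be a set and let $\sim$ be an equivalence relation on $A$ whose values are propositions in $\UU_n$. An \emph{effective quotient} is a set $Q:\UU_n$ with a $\UU_n$-surjective map $q:A\to Q$ such that $\Id(q(a),q(b))$ is logically equivalent to $a\sim b$. A \emph{normalization function} is a map $\nu:A\to A$ with proofs that $\nu(a)\sim a$ and that $a\sim b$ implies $\Id(\nu(a),\nu(b))$. The next result says that the construction of~\cite{AAL} is the only one there is.

\begin{thm}
An effective quotient of $A$ by $\sim$ is definable if and only if a normalization function is definable.
\end{thm}
\begin{proof}
Given a quotient, the Splitting Theorem provides a section $s$ of $q$, and $s\circ q$ is a normalization function. Given $\nu$, let $Q$ be the set $\sm{a:A}\Id(\nu(a),a)$. Since $\nu$ is idempotent, it induces a map $q:A\to Q$. This map has the section $\fst$, so it is $\UU_n$-surjective, and it identifies exactly the related elements.
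\end{proof}

For higher truncations, even split cases do not arise.

\begin{thm}
Assume that $\TT$ contains univalence for all universes. Let $X,T:\UU_n$, and let $\eta:X\to T$ be a definable map. Suppose $\Gamma$ proves that, for every family $P:T\to\UU_{n+1}$ of sets, every element of $\prd{x:X}P(\eta(x))$ extends along $\eta$ up to homotopy. Then $\Gamma$ proves that $\eta$ is an equivalence.

In particular, for $k\ge0$, the $k$-truncation of $X$ with its usual induction principle is definable only if $\Gamma$ proves that $X$ is a $k$-type.
\end{thm}
\begin{proof}
Propositions are sets, so $\eta$ is $\UU_n$-surjective and has a section $s$. Let $\Delta$ be the extension of $\Gamma$ by $x,y:X$ and $e:\Id(\eta(x),\eta(y))$. In this context, let $P:\UU_n$ be a proposition with a map $\Id(x,y)\to P$, and put
\[
 D(z)\defeq(\Id(x,z)\to P)\to P.
\]
By univalence, $D$ maps $X$ to the propositions of $\UU_n$, and these form a set in $\UU_{n+1}$. So $D$ factors through $\eta$. As $D(x)$ holds, the path $e$ gives $D(y)$, and hence $P$.

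The rule~\eqref{eq:rule} now gives $\Delta\vdash\Id(x,y)$. Applying this to the points $s(\eta(x))$ and $x$ shows that $s$ is also a left inverse of $\eta$.
\end{proof}

Call a pointed type $(B,b)$ in $\UU_n$ \emph{connected} if the map $b:\unit\to B$ is $\UU_n$-surjective. A section of this map is a contraction of $B$, so we obtain:

\begin{cor}\label{cor:connected}
If $\Gamma$ proves that a pointed type in $\UU_n$ is connected, then it proves that this type is contractible. \qed
\end{cor}

By a \emph{circle in $\UU_n$} we mean a type in $\UU_n$ with a point and a loop that satisfies the induction principle of the circle for families in $\UU_n$, with computation rules up to paths.

\begin{thm}\label{thm:nogo}
An $n$-context $\Gamma$ proves $\emptyt$ if it proves any one of the following:
\begin{enumerate}
\item every $X:\UU_n$ is a set;
\item every $X:\UU_n$ has a truncation in $\UU_m$, for some fixed $m\ge n$;
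\item there is a circle in $\UU_n$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). By Lemma~\ref{lem:context}, we can interpret its proof in $\MM_1$ over $\yo\Gamma$. Apply it to $\unit$ with a constant predicate $Y:\KK_n^n$. Lemma~\ref{lem:hlevel}(i) and~\eqref{eq:id} show that $Y$ is a set in $\EE$.

Let $\bool\defeq\unit+\unit$, and let $G$ be the quotient of $\Tm(\bool)$ by the relation $\brck{\Tm(\Id(x,y))}$. It lies in $\Tame_n^0$. Addition modulo two makes it a group, because $\TT$ proves the group laws. As in the proof of the Universe Lemma, $K(G,1)$ lies in $\Tame_n^1\subseteq\KK_n^n$. So $K(G,1)$ is a set, and $G$ is trivial. By Lemma~\ref{lem:ambient}(iii) we get $\Gamma\vdash\Id(0_\bool,1_\bool)$, and hence $\Gamma\vdash\emptyt$.

Given (ii), apply Theorem~\ref{thm:trunc} in the $n$-context $(\Gamma,X:\UU_n)$. It shows that every type in $\UU_n$ has a weakly constant endofunction. For identity types, this gives (i) by \cite[Lemma 3.3]{KECA}.

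Given (iii), the circle is contractible by Corollary~\ref{cor:connected}. By its recursion principle, every loop in a type of $\UU_n$ is then equal to $\refl$, which again gives (i).
\end{proof}

For the empty context, part (ii) recovers the undefinability of truncation announced in~\cite{Swan25}. In general, $\Gamma$ may assume excluded middle, resizing principles or higher inductive types, as long as these assumptions only mention universes below $\UU_n$.

\subsection{Theories with Truncations}
The same model gives information about the theory in which truncations are postulated. Let $\TT^+$ be $\TT$ extended by constants for a weak truncation $\brck-:\UU_i\to\UU_i$ for every $i\ge n$, with recursion into the propositions of all universes. For $n=0$, every type of $\TT^+$ has a truncation in its own universe. Anonymous existence can then still be made explicit, provided that the hypotheses do not mention it.

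\begin{thm}
Let $\Gamma$ be an $n$-context of $\TT$, and let $X$ be any type of $\TT^+$ in context $\Gamma$. If $\Gamma\vdash\brck X$ in $\TT^+$, then $\Gamma\vdash X$ in $\TT^+$.
\end{thm}
\begin{proof}
We repeat the construction with the syntax of $\TT^+$ in place of $\Syn$. Sections~\ref{sec:tame} to~\ref{sec:glue} are not affected by the new constants. We interpret the truncation in $\MM_1$ by the predicate
\[
 \brck A'(z)\defeq\brck{\sm{a:\Tm(A)}A'(a)}.
\]
This is an $i$-covered proposition, so it lies in $\KK_i^n$ for $i\ge n$. The predicate of the constructor is inhabited by $(a,a')\mapsto|(a,a')|$, and that of the proof of $\isprop\brck A$ by Lemma~\ref{lem:hlevel}(i).

For the recursion principle, we are given a glued proposition $(P,P')$ and a glued map $(g,g')$ into it. We need an element of $P'(y)$ for a certain $y:\Tm(P)$. This goal is a proposition by Lemma~\ref{lem:hlevel}(i), so we may assume a pair $(a,a')$. The proof of $\isprop P$ gives some $p:\Tm(\Id(g\cdot a,y))$, and we take $p_*g'(a,a')$.

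So $\MM_1$ is a model of $\TT^+$. Lemma~\ref{lem:context} remains true for contexts of $\TT$, since its proof only needs $\MM_2$ to be a model of $\TT$. A term of $\brck X$ therefore shows that $\brck{\sm{x:\Tm(X)}X'(x)}$ holds over $\yo\Gamma$, and Lemma~\ref{lem:ambient}(iii) gives a term of $X$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that Martin-L\"of type theory can prove a map surjective only if it can construct a section, and that univalence does not change this. The fixed point construction of~\cite{KECA} therefore accounts for all definable propositional truncations, and normalization functions account for all definable effective quotients.

Two questions remain. Our argument does not cover equality reflection, or uniqueness of identity proofs postulated for all universes at once, because the universes $\Tame_i^k$ are in general not sets. Does the Splitting Theorem hold for those theories as well?

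Second, the section can be computed from the proof of surjectivity, simply by enumerating derivations, but our argument gives no bound on its size. Is there a direct syntactic translation that produces it, and can the theorem be proved in a weak metatheory?

\begin{thebibliography}{99}

\bibitem{AAL} T.~Altenkirch, T.~Anberr\'ee and N.~Li. Definable quotients in type theory. Manuscript, University of Nottingham.

\bibitem{ACKS} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler. Two-level type theory and applications. \emph{Mathematical Structures in Computer Science} 33, 2023.

\bibitem{AGS} S.~Awodey, N.~Gambino and K.~Sojakova. Homotopy-initial algebras in type theory. \emph{Journal of the ACM} 63(6), 2017.

\bibitem{BDR} U.~Buchholtz, F.~van Doorn and E.~Rijke. Higher groups in homotopy type theory. In \emph{Logic in Computer Science (LICS)}, 2018. arXiv:1802.04315.

\bibitem{CR} A.~Carboni and G.~Rosolini. Locally cartesian closed exact completions. \emph{Journal of Pure and Applied Algebra} 154, 2000.

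\bibitem{Coq19} T.~Coquand. Canonicity and normalization for dependent type theory. \emph{Theoretical Computer Science} 777, 2019.

\bibitem{GSS} D.~Gratzer, M.~Shulman and J.~Sterling. Strict universes for Grothendieck topoi. arXiv:2202.12012.

\bibitem{KHS} A.~Kaposi, S.~Huber and C.~Sattler. Gluing for type theory. In \emph{Formal Structures for Computation and Deduction (FSCD)}, 2019.

\bibitem{Kelly} G.~M.~Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. \emph{Bulletin of the Australian Mathematical Society} 22, 1980.

\bibitem{KECA} N.~Kraus, M.~Escard\'o, T.~Coquand and T.~Altenkirch. Notions of anonymous existence in Martin-L\"of type theory. \emph{Logical Methods in Computer Science} 13(1:15), 2017.

\bibitem{LS} P.~LeF.~Lumsdaine and M.~Shulman. Semantics of higher inductive types. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 169, 2020.

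\bibitem{Mar1} Y.~Maruyama. Higher tripos theory. arXiv:2610.27163, 2026.

\bibitem{Mar2} Y.~Maruyama. Higher realizability toposes. arXiv:2611.29832, 2026.

\bibitem{Shu15} M.~Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Mathematical Structures in Computer Science} 25, 2015.

\bibitem{Shu19} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem{Swan18} A.~W.~Swan. W-types with reductions and the small object argument. arXiv:1802.07588, 2018.

\bibitem{Swan25} A.~W.~Swan. Irregular models of type theory. Talk at TYPES 2025, Glasgow. Slides: \url{https://msp.cis.strath.ac.uk/types2025/slides/TYPES2025-slides40.pdf}.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
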